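\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{The low temperature expansion of the\\ Harish-Chandra--Itzykson--Zuber integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the large $N$ limit of the Harish-Chandra--Itzykson--Zuber integral of two matrices of extensive rank, at large coupling $\theta$. We show that what remains after the transport and free entropy terms is comparable, with universal constants, to an explicit double integral. We then identify the coefficients of $\theta^{-1}$ and $\theta^{-3}$, with necessary and sufficient conditions for their finiteness, and obtain all orders for regular one-cut spectra. This proves the expansion predicted by Bun, Bouchaud, Majumdar and Potters and shows where it fails.
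\end{abstract}

\section{Introduction}
\label{sec:intro}

The integral of Harish-Chandra \cite{HC57} and Itzykson and Zuber \cite{IZ80} appears whenever two invariant random matrices are coupled through the trace of their product. Matytsin \cite{Mat94} found, and Guionnet and Zeitouni \cite{GZ02,Gui04} proved, that its large $N$ limit is the value of a one-dimensional hydrodynamic problem. That problem has been solved in only a handful of cases, so explicit information comes mostly from expansions in the coupling. The subject of this paper is the expansion at large coupling, or low temperature.

Let $A_N,B_N$ be Hermitian $N\times N$ matrices with uniformly bounded norms, whose spectral measures converge to $\mu$ and $\nu$. For $\theta>0$ put
\begin{equation}
\label{eq:I}
 I_\theta(\mu,\nu):=\lim_{N\to\infty}\frac1{N^2}\log\int_{U(N)}\exp\big(N\theta\Tr(UA_NU^*B_N)\big)\,dU,
\end{equation}
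where $dU$ is the Haar probability measure. Let $a,b:(0,1)\to\RR$ be the nondecreasing quantile functions of $\mu,\nu$. The integrand is largest when the eigenvalues are matched in increasing order, so the leading term for large $\theta$ is $\theta\int_0^1ab\,ds$. Gaussian fluctuations around this matching suggest a correction that involves the free entropies
\[
 \Sigma(\mu):=\iint\log|x-y|\,\mu(dx)\mu(dy)
\]
and $\Sigma(\nu)$. When both are finite, we define the remainder $R_\theta$ by
\begin{equation}
\label{eq:R}
 I_\theta(\mu,\nu)=\theta\int_0^1ab\,ds-\frac12\log\theta-\frac34-\frac12\Sigma(\mu)-\frac12\Sigma(\nu)-R_\theta .
\end{equation}

Laplace's method does not control $R_\theta$. Since $N\to\infty$ first, neighbouring eigenvalues are so close that their eigenvectors mix at every value of $\theta$. Bun, Bouchaud, Majumdar and Potters \cite{BBMP14} treated this effect by a formal perturbation of the hydrodynamic equations, and obtained the first orders of an expansion in $1/\theta$. We shall prove such an expansion and find the spectra for which its first terms are valid.

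To state the result, let $T:=\{(s,s'):0<s<s'<1\}$ and write $\Delta x:=x(s')-x(s)$. Define
\begin{equation}
\label{eq:L}
 L_\theta:=\iint_T\log_+\frac{s'-s}{\theta\,\Delta a\,\Delta b}\,ds\,ds',\qquad
 h:=\frac1{a'b'},\qquad \psi:=\log\frac{b'}{a'} .
\end{equation}
Here $a',b'$ are the derivatives almost everywhere, and $1/0=\infty$. If $\mu,\nu$ have densities $\rho_\mu,\rho_\nu$, then $h(s)=\rho_\mu(a(s))\rho_\nu(b(s))$.

\begin{theorem}
\label{th:main}
Let $\mu,\nu$ be compactly supported probability measures with $\Sigma(\mu),\Sigma(\nu)>-\infty$.
\begin{enumerate}[(i)]
\item There is a universal constant $C$ such that
\[
 C^{-1}L_\theta\le R_\theta\le CL_\theta\qquad\text{for all }\theta>0 .
\]
In particular $R_\theta\to0$ as $\theta\to\infty$.
\item As $\theta\to\infty$, the quantity $\theta R_\theta$ increases to
\[
 c_1:=\frac{\pi^2}6\int_0^1h\,ds\in(0,\infty].
\]
\item Suppose $c_1<\infty$. Then $\theta^3(c_1/\theta-R_\theta)$ increases to a limit $c_3\in[0,\infty]$. Under Assumption~\ref{as:soft} (see Section~\ref{sec:coefficients}),
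\begin{equation}
\label{eq:c3}
 c_3=\pi^4\int_{\{h>0\}}\Big(\frac{h\,(h')^2}{96}+\frac{h^3(\psi')^2}{1440}\Big)\,ds .
\end{equation}
If that assumption fails, then $c_3=\infty$.
\item Under Assumption~\ref{as:onecut} there are real numbers $c_1,c_3,c_5,\dots$ such that, for every $n$,
\[
 R_\theta=\sum_{k=0}^n(-1)^k\frac{c_{2k+1}}{\theta^{2k+1}}+O(\theta^{-2n-3}).
\]
\end{enumerate}
\end{theorem}

Assumption~\ref{as:soft} says that $h$ is continuous and vanishes at both ends, and that $a,b$ have locally square integrable second derivatives where $h>0$. Assumption~\ref{as:onecut} says that each measure has a smooth positive density on one interval, with square root edges. Both $c_1$ and $c_3$ can be infinite for standard spectra. For the Marchenko--Pastur law of ratio one, paired with itself, $R_\theta$ has exact order $\theta^{-2/3}$. For uniform laws there is a term in $\theta^{-2}$. See Remarks~\ref{rem:power} and~\ref{rem:examples}.

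If a spectrum has an atom, its free entropy is infinite and \eqref{eq:R} has no meaning. Our second result covers this case as well, with a bounded error.

\begin{theorem}
\label{th:all}
For all compactly supported probability measures $\mu,\nu$ and all $\theta>0$,
\[
 \Big|I_\theta(\mu,\nu)-\theta\int_0^1ab\,ds+\iint_T\log(1+\theta\,\Delta a\,\Delta b)\,ds\,ds'\Big|\le\frac32 .
\]
Consequently $I_\theta=\theta\int_0^1ab\,ds-(\delta+o(1))\log\theta$, where $\delta$ is the area of $\{\Delta a\,\Delta b>0\}\subset T$.
\end{theorem}

At small coupling the expansion of $I_\theta$ is rigorous \cite{Col03,CGM09}. At large coupling we know of no earlier proof outside the solvable cases. The recent paper of Maillard and Mourrat \cite{MM26}, which gives a convergent numerical scheme for densities in $L^3$, lists those cases and refers for this regime to the formulas of \cite{BBMP14}. We claim no priority for the formal expressions. For fixed $N$, Graczyk and Sawyer \cite{GS21} proved a two-sided product estimate with constants depending on $N$. Theorem~\ref{th:all} follows from a version in which that dependence is determined up to a factor $e^{O(N^2)}$.

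There is a parallel theory for independent Brownian particles, with the Boltzmann entropy in place of $-\Sigma$. The constant term was identified there in \cite{ADPZ11,DLR13,EMR15}. As in Duong, Laschos and Renger \cite{DLR13}, we compare a path-space action with the Benamou--Brenier energy and are left with a Fisher information near the Wasserstein geodesic. The next classical term was found in \cite{CT21,CRLVP20}, and in metric spaces in \cite{MTV23}. Our proof of part (ii) is the semicontinuity argument of those papers. The two-sided estimate in (i) and the criterion in (iii) need different arguments. One ingredient of (i) is the covering argument of Brezis, Van Schaftingen and Yung \cite{BVY21}.

The theorems also hold for the orthogonal group, whose limit is the same after the usual normalisation \cite{GZ02}. We do not assert that the series in (iv) converges, and when $c_3=\infty$ we do not identify the term that replaces it in general.

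Section~\ref{sec:prelim} recalls the hydrodynamic formula and collects properties of the Fisher information. In Section~\ref{sec:action} we write $R_\theta$ as a convex minimisation problem in two ways. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the two halves of Theorem~\ref{th:main}(i), and Section~\ref{sec:coefficients} contains the other three parts. Theorem~\ref{th:all} is proved in Section~\ref{sec:singular}.

\section{Preliminaries}
\label{sec:prelim}

We need one result from the theory of large deviations, together with some convex analysis of quantile functions. The first is stated here after a dilation by $\sqrt\theta$; see also \cite[Section 1.1]{MM26}.

\begin{theorem}[\cite{GZ02,Gui04}]
\label{th:GZ}
The limit \eqref{eq:I} exists and depends only on $\theta,\mu,\nu$. If $\Sigma(\mu)$ and $\Sigma(\nu)$ are finite, then
\[
 I_\theta=\frac\theta2\int x^2\,(\mu+\nu)(dx)-\frac12\log\theta-\frac34-\frac12\Sigma(\mu)-\frac12\Sigma(\nu)-J_\theta,
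\]
where
\begin{equation}
\label{eq:J}
 J_\theta=\inf\Big\{\frac\theta2\int_0^1\!\!\int v_t^2\,d\rho_t\,dt+\frac{\pi^2}{6\theta}\int_0^1\!\!\int\rho_t^3\,dx\,dt\Big\}.
\end{equation}
The infimum is over narrowly continuous curves of probability measures from $\mu$ to $\nu$ and fields $v$ with $\partial_t\rho+\partial_x(\rho v)=0$ in distributions. We set $\int\rho^3\,dx=\infty$ if $\rho$ has no density.
\end{theorem}

Write $L^2=L^2(0,1)$, with norm $\|\cdot\|$. The map that sends a measure to its quantile function is an isometry from the quadratic Wasserstein space on $\RR$ onto the closed cone of nondecreasing functions in $L^2$. Define
\[
 \Ic(x):=\begin{cases}\int_0^1x'(s)^{-2}\,ds,&\text{if $x\in L^2$ is nondecreasing},\\ \infty,&\text{otherwise}.\end{cases}
\]
If $x$ is the quantile function of a density $\rho$, then $x'=1/(\rho\circ x)$ almost everywhere. If $\rho$ has a singular part, then $x'=0$ on a set of positive measure. In either case $\Ic(x)=\int\rho^3\,dx$. Up to a constant factor this is Voiculescu's free Fisher information.

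\begin{lemma}
\label{lem:fisher}
The functional $\Ic$ is convex and lower semicontinuous on $L^2$. For nondecreasing $x,w\in L^2$ and $\lambda>0$,
\begin{equation}
\label{eq:monotone}
 \Ic(\lambda x+w)\le\lambda^{-2}\Ic(x).
\end{equation}
For $x\in L^2$ and nonnegative $p\in H^1_0(0,1)$,
\begin{equation}
\label{eq:dual}
 \Ic(x)\ge\int_0^1\big(3p^{2/3}+2p'x\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Convexity and \eqref{eq:monotone} hold because $u\mapsto u^{-2}$ is convex and decreasing. Lower semicontinuity follows from the narrow lower semicontinuity of $\int\rho^3\,dx$. For \eqref{eq:dual} we may take $x$ nondecreasing and, by density, $p$ compactly supported. The arithmetic-geometric mean inequality gives $(x')^{-2}+2px'\ge3p^{2/3}$. Moreover $\int px'\,ds\le\int p\,dx=-\int p'x\,ds$, where $dx$ is the Stieltjes measure of $x$.
\end{proof}

We shall compare two quantities attached to a bounded nondecreasing function $x$:
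\begin{align}
\label{eq:M}
 M_\theta(x)&:=\min_{z\in L^2}\big\{\theta\|z\|^2+\theta^{-1}\Ic(x+z)\big\},\\
\label{eq:E}
 E_\theta(x)&:=\big|\{(s,s')\in T:\ \theta(\Delta x)^2\le s'-s\}\big| .
\end{align}
The first is a Moreau--Yosida regularisation of $\Ic$, and the second is an area. The minimiser in \eqref{eq:M} exists, is unique, and depends continuously on $x$, since the proximal map of a proper, convex, lower semicontinuous functional is $1$-Lipschitz.

\section{The action of trajectories}
\label{sec:action}

In this section we express $R_\theta$ through the deviation of a trajectory from the geodesic $x_t:=(1-t)a+tb$. We then change the time variable so that the kinetic term controls the deviation at each time separately. The hypotheses of Theorem~\ref{th:main} are in force until the end of Section~\ref{sec:coefficients}.

Let $H:=H^1_0((0,1);L^2)$, with $\|Y\|_H^2:=\int_0^1\|\partial_tY_t\|^2\,dt$. For $Y\in H$ and $\tau>0$ put
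\[
 \Phi(Y):=\int_0^1\Ic(x_t+Y_t)\,dt,\qquad
 \Phi_\tau:=\inf_{Y\in H}\Big\{\Phi(Y)+\frac1{2\tau}\|Y\|_H^2\Big\}.
\]
By Lemma~\ref{lem:fisher} and Fatou's lemma, $\Phi$ is convex and lower semicontinuous. Finally, let
\[
 \xi_r:=e^{-r}a+e^rb,\qquad r\in\RR .
\]

\begin{proposition}
\label{prop:action}
For every $\theta>0$,
\begin{equation}
\label{eq:yosida}
 R_\theta=\frac{\pi^2}{6\theta}\,\Phi_\tau,\qquad\text{where }\tau=\frac{\pi^2}{6\theta^2}.
\end{equation}
In particular $\theta R_\theta$ is nondecreasing. Furthermore,
\begin{equation}
\label{eq:lens}
 R_\theta=\inf_{Z\in H^1(\RR;L^2)}\int_\RR\Big(\frac\theta4\|\partial_rZ_r\|^2+\frac\theta4\|Z_r\|^2+\frac{\pi^2}{3\theta}\,\Ic(\xi_r+Z_r)\Big)\,dr .
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorems 8.2.1 and 8.3.1]{AGS08}, a curve starting at $\mu$ has a velocity field of finite kinetic energy exactly when it is absolutely continuous in the Wasserstein space with square integrable speed. The least kinetic energy is then the integral of the squared speed. In terms of quantile functions, these curves are the $X=x+Y$ with $Y\in H$ and every $X_t$ nondecreasing. Since $\int_0^1\partial_tY_t\,dt=0$,
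\[
 \int_0^1\|\partial_tX_t\|^2\,dt=\|a-b\|^2+\|Y\|_H^2 .
\]
Comparing Theorem~\ref{th:GZ} with \eqref{eq:R}, we obtain
\[
 R_\theta=J_\theta-\frac\theta2\|a-b\|^2=\inf_{Y\in H}\Big\{\frac\theta2\|Y\|_H^2+\frac{\pi^2}{6\theta}\Phi(Y)\Big\},
\]
which is \eqref{eq:yosida}.

Next we use the classical substitution that turns a Brownian bridge into an Ornstein--Uhlenbeck process:
\[
 t=\tfrac12(1+\tanh r),\qquad Z_r=2\cosh r\;Y_t .
\]
We have $dt=dr/(2\cosh^2r)$ and $x_t+Y_t=(\xi_r+Z_r)/(2\cosh r)$. As $\Ic$ is homogeneous of degree $-2$, it follows that $\Phi(Y)=2\int_\RR\Ic(\xi_r+Z_r)\,dr$. For $Y$ compactly supported in time, an integration by parts gives
\[
 \|Y\|_H^2=\frac12\int_\RR\|\partial_rZ_r-\tanh r\,Z_r\|^2\,dr=\frac12\int_\RR\big(\|\partial_rZ_r\|^2+\|Z_r\|^2\big)\,dr .
\]
By density the substitution is an isomorphism from $H$ onto $H^1(\RR;L^2)$, and \eqref{eq:lens} follows.
\end{proof}

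The integral $L_\theta$ enters through the following computation.

\begin{lemma}
\label{lem:time}
We have $L_{4\theta}\le\int_\RR E_\theta(\xi_r)\,dr\le L_\theta<\infty$, and $L_\theta\to0$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
The measures have no atoms, so $\Delta a,\Delta b>0$ on $T$. For fixed $(s,s')$ there is an $r_0$ with $(\Delta\xi_r)^2=4\Delta a\,\Delta b\cosh^2(r-r_0)$. Since $e^{2|r|}\le4\cosh^2r\le4e^{2|r|}$, the set $\{r:\theta(\Delta\xi_r)^2\le s'-s\}$ has length between
\[
 \log_+\frac{s'-s}{4\theta\,\Delta a\,\Delta b}\qquad\text{and}\qquad\log_+\frac{s'-s}{\theta\,\Delta a\,\Delta b}.
\]
Fubini's theorem gives the two inequalities. The functions $\log\Delta a$ and $\log\Delta b$ are integrable on $T$, so the remaining claims follow by dominated convergence.
\end{proof}

\section{Lower bound}
\label{sec:lower}

This section establishes the first inequality of Theorem~\ref{th:main}(i).

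\begin{theorem}[Lower bound]
\label{th:lower}
For all $\theta>0$ we have $L_\theta\le21600\,R_\theta$.
\end{theorem}

We shall discard the time derivative in \eqref{eq:lens} and apply a static estimate at each time. The covering step below is that of \cite{BVY21}.

\begin{lemma}
\label{lem:cover}
For every bounded nondecreasing $x$ we have $E_\theta(x)\le1350\,M_\theta(x)$.
\end{lemma}

\begin{proof}
Let $z$ be the minimiser in \eqref{eq:M}, so that $X:=x+z$ is nondecreasing. Call an interval $J=[s,s']$ of length $m$ \emph{crowded} if $\Delta x\le\sqrt{m/\theta}$. We claim that every crowded interval satisfies
\begin{equation}
\label{eq:local}
 \int_J\big(\theta z^2+\theta^{-1}(X')^{-2}\big)\ge\frac{m^2}{108}.
\end{equation}
Let $D$ be the increment of $X$ over the middle third of $J$. If $D\le2\sqrt{m/\theta}$, Jensen's inequality on that third gives
\[
 \theta^{-1}\int_J(X')^{-2}\ge\frac{m^3}{27\,\theta D^2}\ge\frac{m^2}{108}.
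\]
If $D>2\sqrt{m/\theta}$, then for almost every $u$ in the first third,
\[
 z(u+2m/3)-z(u)\ge D-\Delta x\ge\sqrt{m/\theta}.
\]
Hence $z(u)^2+z(u+2m/3)^2\ge m/(2\theta)$, and so $\theta\int_Jz^2\ge m^2/6$. This proves \eqref{eq:local}.

By Vitali's covering lemma there are disjoint crowded intervals $J_k$ such that every crowded interval lies in the fivefold enlargement of a single $J_k$. Both coordinates of a pair counted in \eqref{eq:E} therefore lie in one such enlargement, and
\[
 E_\theta(x)\le\frac{25}2\sum_k|J_k|^2\le\frac{25}2\cdot108\,M_\theta(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By \eqref{eq:lens} and Lemmas~\ref{lem:cover} and~\ref{lem:time},
\[
 R_\theta\ge\frac14\int_\RR M_\theta(\xi_r)\,dr\ge\frac1{5400}\int_\RR E_\theta(\xi_r)\,dr\ge\frac{L_{4\theta}}{5400}.
\]
Apply this at $\theta/4$ and use $R_{\theta/4}\le4R_\theta$, which holds by Proposition~\ref{prop:action}.
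\end{proof}

\section{Upper bound}
\label{sec:upper}

We now construct a trajectory whose action matches the lower bound up to a constant. Together with Lemma~\ref{lem:time}, this completes the proof of Theorem~\ref{th:main}(i).

\begin{theorem}[Upper bound]
\label{th:upper}
For all $\theta>0$ we have $R_\theta\le1700\,L_\theta$.
\end{theorem}

The geodesic itself may have infinite action. At a fixed time we therefore spread its mass over intervals whose lengths are chosen by a stopping rule.

\begin{lemma}
\label{lem:stop}
For every bounded nondecreasing $x$ we have $M_\theta(x)\le68\,E_\theta(x)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the measure with quantile function $x$. Consider the half-open dyadic intervals $K\subset\RR$ with $\rho(K)\ge2\theta|K|^2$. Their lengths are bounded, so each lies in a maximal one. Let $\mathcal K$ be the disjoint family of maximal intervals and put $m_K:=\rho(K)$. Comparison with the parent interval gives
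\begin{equation}
\label{eq:stop}
 2\theta|K|^2\le m_K<8\theta|K|^2,\qquad K\in\mathcal K .
\end{equation}
These intervals carry all the mass. Indeed, for every $n$ the uncovered part of the support lies in $O(2^n)$ dyadic intervals of length $2^{-n}$, each of mass less than $2\theta4^{-n}$.

The sets $J_K:=x^{-1}(K)$ are thus disjoint intervals of lengths $m_K$ that cover almost all of $(0,1)$. On $J_K$ let $X$ be the increasing affine function that sends the endpoints of $J_K$ to those of $K$. The resulting $X$ is nondecreasing. By \eqref{eq:stop},
\[
 M_\theta(x)\le\theta\|X-x\|^2+\theta^{-1}\Ic(X)\le\sum_K\Big(\theta m_K|K|^2+\frac{m_K^3}{\theta|K|^2}\Big)\le\frac{17}2\sum_Km_K^2 .
\]
If $s,s'\in J_K$ and $s'-s\ge m_K/2$, then $\theta(\Delta x)^2\le\theta|K|^2\le s'-s$. These pairs have area $m_K^2/8$, so $\sum_Km_K^2\le8E_\theta(x)$.
\end{proof}

It remains to join the static minimisers into a trajectory. This is possible because all increments of $\xi_r$ change by at most a factor $e$ in unit time.

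\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $z_r$ be the minimiser for $M_\theta(\xi_r)$. It is continuous in $r$, and Lemmas~\ref{lem:stop} and~\ref{lem:time} give
\begin{equation}
\label{eq:static}
 \int_\RR\big(\theta\|z_r\|^2+\theta^{-1}\Ic(\xi_r+z_r)\big)\,dr\le68\,L_\theta<\infty .
\end{equation}
With $k(u):=(1-|u|)_+$, define
\[
 Z_r:=e^{-1}\int_\RR k(r-u)\,z_u\,du .
\]
Since $\int k=1$ and $\int|k'|=2$, Young's inequality shows that $Z\in H^1(\RR;L^2)$ and
\[
 \int_\RR\big(\|\partial_rZ_r\|^2+\|Z_r\|^2\big)\,dr\le5e^{-2}\int_\RR\|z_r\|^2\,dr .
\]
For $|r-u|\le1$ the function $\xi_r-e^{-1}\xi_u$ is a combination of $a$ and $b$ with nonnegative coefficients, hence nondecreasing. Write
\[
 \xi_r+Z_r=\int_\RR k(r-u)\big[e^{-1}(\xi_u+z_u)+(\xi_r-e^{-1}\xi_u)\big]\,du .
\]
Jensen's inequality and \eqref{eq:monotone} yield
\[
 \Ic(\xi_r+Z_r)\le e^2\int_\RR k(r-u)\,\Ic(\xi_u+z_u)\,du .
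\]
Insert $Z$ into \eqref{eq:lens}. As $\pi^2e^2/3<25$, we find that $R_\theta$ is at most $25$ times the left-hand side of \eqref{eq:static}.
\end{proof}

\begin{remark}
\label{rem:power}
Suppose that $a,b$ are absolutely continuous, that $a'\asymp s^{p-1}$ and $b'\asymp s^{q-1}$ near $0$ with $p,q>0$, and that $a',b'$ are bounded below away from $0$. Near $0$ we have $\Delta a\,\Delta b\asymp(s')^{p+q-2}(s'-s)^2$, and the other pairs contribute $O(1/\theta)$ to $L_\theta$. Splitting the integral at $s'=\theta^{-1/(p+q-1)}$ gives, as $\theta\to\infty$,
\[
 R_\theta\asymp\begin{cases}\theta^{-1},&p+q<3,\\ \theta^{-1}\log\theta,&p+q=3,\\ \theta^{-2/(p+q-1)},&p+q>3.\end{cases}
\]
The Marchenko--Pastur law of ratio one, paired with itself, has $p=q=2$.
\end{remark}

\section{Coefficients of the expansion}
\label{sec:coefficients}

In this section we prove parts (ii)--(iv) of Theorem~\ref{th:main}. By \eqref{eq:yosida}, they describe the behaviour of $\Phi_\tau$ as $\tau\to0$. We write
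\[
 \ell(t,s):=(1-t)a'(s)+tb'(s),\qquad\text{so that}\qquad\int_0^1\ell(t,s)^{-2}\,dt=h(s).
\]

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
We have $\Phi(0)=\int_0^1h\,ds$. As $\tau$ decreases to $0$, $\Phi_\tau$ increases to some limit $\Lambda\le\Phi(0)$. If $\Lambda<\infty$, choose $Y^\tau$ with $\Phi(Y^\tau)+\|Y^\tau\|_H^2/(2\tau)\le\Lambda+\tau$. Then $Y^\tau\to0$ in $H$, and lower semicontinuity gives $\Phi(0)\le\Lambda$.
\end{proof}

For the next coefficient we need the following condition.

\begin{assumption}[Soft edges]
\label{as:soft}
The function $h$ agrees almost everywhere with a continuous function on $[0,1]$, still denoted by $h$, such that
\begin{enumerate}
\item $h(0)=h(1)=0$;
\item $a,b\in H^2_{\mathrm{loc}}(\Omega)$, where $\Omega:=\{h>0\}$.
\end{enumerate}
\end{assumption}

The open set $\Omega$ has full measure, because $a'$ and $b'$ are finite almost everywhere. On $\Omega$ the functions $a',b'$ are continuous with product $1/h$, so both are positive.

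Suppose now that $c_1<\infty$, so that $0<a',b'<\infty$ almost everywhere. Let $V:=H^1_0(0,1)$ in the time variable, with $\|\eta\|_V^2=\int_0^1\dot\eta^2\,dt$. We identify $H$ with $L^2((0,1);V)$. Define
\[
 Q(t,s):=\frac{t(1-t)\,h(s)}{2\,\ell(t,s)} .
\]

\begin{lemma}
\label{lem:Q}
For almost every $s$ we have $-\partial_t^2Q=\ell^{-3}$ and $\|Q\|_V^2=h^3/12$. Under Assumption~\ref{as:soft}, $Q\in H^1_{\mathrm{loc}}(\Omega;V)$ and
\begin{equation}
\label{eq:Qs}
 \|\partial_sQ\|_V^2=\frac3{16}\,h\,(h')^2+\frac1{80}\,h^3(\psi')^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is a direct differentiation. Substitute $u=tb'/\ell$, for which $1-u=(1-t)a'/\ell$ and $du=a'b'\ell^{-2}\,dt$. Then
\[
 Q\,\ell^{-3}\,dt=\tfrac12h^3u(1-u)\,du,
\]
which gives $\|Q\|_V^2=\int_0^1Q\ell^{-3}\,dt=h^3/12$. As an element of $V$, $Q$ depends smoothly on $(a',b')\in(0,\infty)^2$, so $Q\in H^1_{\mathrm{loc}}(\Omega;V)$ under the assumption. Put $S:=-h'/h$ and
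\[
 m:=\frac{\partial_s\ell}\ell=(1-u)\frac{a''}{a'}+u\frac{b''}{b'}=\frac S2+\Big(u-\frac12\Big)\psi' .
\]
Then $\partial_sQ=-(S+m)Q$ and $\partial_s(\ell^{-3})=-3m\ell^{-3}$. Hence
\[
 \|\partial_sQ\|_V^2=\int_0^1\partial_sQ\,\partial_s(\ell^{-3})\,dt=\frac32h^3\int_0^1u(1-u)\,m(S+m)\,du=\frac32h^3\Big(\frac{S^2}8+\frac{(\psi')^2}{120}\Big).\qedhere
\]
\end{proof}

The next lemma shows that Assumption~\ref{as:soft} is necessary.

\begin{lemma}
\label{lem:necessary}
If $c_1<\infty$ and $\Phi$ has a subgradient at $0$, then Assumption~\ref{as:soft} holds.
\end{lemma}

\begin{proof}
Let $2\zeta\in H$ be a subgradient, and put $G(s):=\int_0^s\zeta(\cdot,u)\,du$, so that $G\in H^1((0,1);V)$. Take $\eta\in C_c^\infty(0,1)$. The functional $\Phi$ is constant in the direction $Y_t(s)=\eta(t)$, so $\langle G(1),\eta\rangle_V=0$. Thus $G(0)=G(1)=0$.

Let $\omega:=da+db$, a finite measure on $(0,1)$. The Stieltjes measure of $x_t$ is $\lambda(t,s)\,\omega(ds)$, where $\lambda$ is affine in $t$ and positive for $0<t<1$. Its absolutely continuous part is $\ell(t,s)\,ds$. For a bounded Borel function $\varphi$, consider the direction
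\[
 Y_t(s):=\eta(t)\int_{(0,s]}\varphi(u)\lambda(t,u)\,\omega(du).
\]
It belongs to $H$. For small $|\epsilon|$ each $x_t+\epsilon Y_t$ is nondecreasing, and
\[
 \Phi(\epsilon Y)=\int_0^1\!\!\int_0^1(1+\epsilon\eta\varphi)^{-2}\ell^{-2}\,ds\,dt .
\]
This is differentiable at $\epsilon=0$, and the derivative must equal $2\langle\zeta,Y\rangle_H$. Using Lemma~\ref{lem:Q} on one side, and Fubini's theorem with $G(1)=0$ on the other, we get
\[
 \int\varphi\,\langle Q,\eta\ell\rangle_V\,ds=\int\varphi\,\langle G,\eta\lambda\rangle_V\,d\omega .
\]
Here $\varphi$ is arbitrary, and $\eta$ may run through a countable dense subset of $C_c^\infty(0,1)$. It follows that $G=Q$ Lebesgue almost everywhere, and that $G=0$ almost everywhere for the singular part of $\omega$.

Consequently $h=(12\|G\|_V^2)^{1/3}$ almost everywhere. This representative is continuous, vanishes at $0$ and $1$, and lies in $H^1_{\mathrm{loc}}(\Omega)$ with $\Omega=\{G\ne0\}$. The singular part of $\omega$ does not charge $\Omega$, so $a$ and $b$ are locally absolutely continuous there.

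Each $G(s)$ is concave in $t$, being a limit of the concave functions $Q$. For $s\in\Omega$ it is therefore positive on $(0,1)$. Evaluation at a fixed $t\in(0,1)$ is continuous on $V$, so
\[
 \ell(t,\cdot)=\frac{t(1-t)\,h}{2\,G(\cdot)(t)}\in H^1_{\mathrm{loc}}(\Omega).
\]
Two values of $t$ now give $a',b'\in H^1_{\mathrm{loc}}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
By \eqref{eq:yosida}, $\theta^3(c_1/\theta-R_\theta)=\frac{\pi^4}{36}D_\tau$, where
\begin{equation}
\label{eq:D}
 D_\tau:=\frac{\Phi(0)-\Phi_\tau}\tau=\sup_{Y\in H}\Big\{\frac{\Phi(0)-\Phi(\tau Y)}\tau-\frac12\|Y\|_H^2\Big\}.
\end{equation}
By convexity $D_\tau$ increases to a limit $D\in[0,\infty]$ as $\tau$ decreases to $0$. If $D<\infty$, then $\Phi(Y)\ge\Phi(0)-\tau D-\|Y\|_H^2/(2\tau)$ for all $\tau>0$. Optimising in $\tau$ gives $\Phi(Y)\ge\Phi(0)-\sqrt{2D}\,\|Y\|_H$. By the Hahn--Banach theorem $\Phi$ has a subgradient at $0$, and Lemma~\ref{lem:necessary} applies. So $D=\infty$ whenever Assumption~\ref{as:soft} fails.

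Let the assumption hold. In view of \eqref{eq:Qs}, formula \eqref{eq:c3} is equivalent to
\begin{equation}
\label{eq:slope}
 D=2\int_\Omega\|\partial_sQ\|_V^2\,ds .
\end{equation}
For $Y\in C_c^\infty((0,1)\times\Omega)$, the function $\ell$ is bounded below on the support of $Y$, and
\[
 \lim_{\tau\to0}\frac{\Phi(0)-\Phi(\tau Y)}\tau=2\iint\ell^{-3}\,\partial_sY\,ds\,dt=-2\int_\Omega\langle\partial_sQ,Y\rangle_V\,ds .
\]
Taking the supremum over such $Y$ in \eqref{eq:D} proves ``$\ge$'' in \eqref{eq:slope}.

For the converse we may assume that the right-hand side is finite. Then $(h^{3/2})'\in L^2(\Omega)$ by \eqref{eq:Qs}. For $\epsilon>0$ the cutoff
\[
 \chi:=\min\{1,(h^{3/2}/\epsilon-1)_+\}
\]
belongs to $H^1$ and has compact support in $\Omega$. Apply \eqref{eq:dual} to $x_t+Y_t$ with $p=\chi\ell^{-3}$, and integrate in $t$. Since $\int p'x_t\,ds=-\int\chi\ell^{-2}\,ds$, we obtain for all $Y\in H$
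\[
 \Phi(Y)\ge\int_0^1(3\chi^{2/3}-2\chi)\,h\,ds+2\langle\partial_s(\chi Q),Y\rangle_H .
\]
By Lemma~\ref{lem:Q},
\[
 |\chi'|\,\|Q\|_V\le|(h^{3/2})'|\,\mathbf 1_{\{0<h^{3/2}<2\epsilon\}},
\]
and the right-hand side tends to $0$ in $L^2$ as $\epsilon\to0$. In the limit we get $\Phi(Y)\ge\Phi(0)+2\langle\partial_sQ,Y\rangle_H$. Inserting this into \eqref{eq:D} proves ``$\le$''.
\end{proof}

To continue the expansion indefinitely, we ask that the edges of the two spectra match.

\begin{assumption}[The regular one-cut case]
\label{as:onecut}
Each of $\mu,\nu$ is supported on an interval $[x_-,x_+]$, not necessarily the same one, and has density $g(x)\sqrt{(x-x_-)(x_+-x)}$ with $g\in C^\infty([x_-,x_+])$ strictly positive.
\end{assumption}

\begin{proof}[Proof of Theorem~\ref{th:main}(iv)]
Let $\sigma(y):=\frac2\pi\sqrt{1-y^2}$, and use the coordinate $y\in[-1,1]$ given by $s=\int_{-1}^y\sigma$. In this coordinate $a$ and $b$ are smooth on $[-1,1]$ with strictly positive derivatives. Indeed, at the left endpoint both $s^{2/3}$ and the $2/3$ power of either distribution function are smooth with positive derivative, and the right endpoint is similar.

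Let $Y$ be smooth on $[0,1]\times[-1,1]$, vanish at $t=0,1$, and be such that $X:=x+Y$ has $\partial_yX>0$. Then
\begin{equation}
\label{eq:Phiy}
 \Phi(Y)=\int_0^1\!\!\int_{-1}^1\sigma^3(\partial_yX)^{-2}\,dy\,dt .
\end{equation}
The function $p:=(\partial_sX)^{-3}=\sigma^3(\partial_yX)^{-3}$ vanishes at $s=0,1$, and
\[
 \partial_sp=\frac4{\pi^2}\Big[(1-y^2)\,\partial_y\big((\partial_yX)^{-3}\big)-3y\,(\partial_yX)^{-3}\Big]
\]
is smooth on the closed rectangle. Let $\mathcal N(Y)$ be the solution of $-\partial_t^2\mathcal N(Y)=2\partial_sp$ that vanishes at $t=0,1$. It is again smooth on the closed rectangle. Inequality \eqref{eq:dual} with this $p$ gives
\[
 \Phi(Y+W)\ge\Phi(Y)+\langle\mathcal N(Y),W\rangle_H\qquad\text{for all }W\in H .
\]
Add $\|Y+W\|_H^2/(2\tau)$ to both sides and minimise over $W$. This yields
\begin{equation}
\label{eq:defect}
 0\le\Phi(Y)+\frac1{2\tau}\|Y\|_H^2-\Phi_\tau\le\frac1{2\tau}\|Y+\tau\mathcal N(Y)\|_H^2 .
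\end{equation}

Define $Y^0:=0$ and $Y^{n+1}:=-\tau\mathcal N(Y^n)$. By induction, each $Y^n$ is well defined for $|\tau|\le\tau_n$ with some $\tau_n>0$, is smooth in $(\tau,t,y)$, and vanishes at $\tau=0$. The map $\mathcal N$ is Lipschitz from a neighbourhood of $0$ in $C^{k+2}$ to $C^k$. A second induction therefore gives $Y^{n+1}-Y^n=O(\tau^{n+1})$ in every $C^k$. By \eqref{eq:defect},
\[
 \Phi_\tau=\Phi(Y^n)+\frac1{2\tau}\|Y^n\|_H^2+O(\tau^{2n+1}).
\]
The first two terms on the right are smooth in $\tau$ near $0$, by \eqref{eq:Phiy} and because $Y^n$ vanishes at $\tau=0$. Taylor's formula gives an expansion of $\Phi_\tau$ to order $2n$. Its coefficients do not depend on $n$, by uniqueness of asymptotic expansions. Now use \eqref{eq:yosida}.
\end{proof}

\begin{remark}
\label{rem:examples}
The solvable cases check the constants. For two standard semicircle laws our formulas give $c_1=1/8$ and $c_3=1/384$, in agreement with the exact value \cite{BBMP14,MM26}
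\[
 I_\theta=\frac12\Big(\sqrt{1+4\theta^2}-1-\log\frac{1+\sqrt{1+4\theta^2}}2\Big).
\]
If $\nu$ is uniform on $[0,1]$, the determinant in \eqref{eq:HCIZ} below is a Vandermonde determinant, and
\[
 R_\theta=-\iint_T\log\big(1-e^{-\theta\Delta a}\big)\,ds\,ds' .
\]
For $\rho_\mu\in C_c^\infty(\RR)$ this gives $c_3=\frac{\pi^4}{90}\int(\rho_\mu')^2\,dx$, as does \eqref{eq:c3}, since $\frac1{96}+\frac1{1440}=\frac1{90}$.

There are also simple examples with $c_3=\infty$. If both laws are uniform on $[0,1]$, then $h(0)\ne0$, and indeed $R_\theta=\frac{\pi^2}{6\theta}-\frac{\zeta(3)}{\theta^2}+O(e^{-\theta})$. Suppose instead that $\mu$ has a gap with square root edges at the level $s_0$, while $\rho_\nu$ is continuous and positive near $b(s_0)$. Then $h^{3/2}\asymp|s-s_0|^{1/2}$ is not in $H^1$, so $c_3=\infty$ again.
\end{remark}

\section{Arbitrary spectra}
\label{sec:singular}

In this section we deduce Theorem~\ref{th:all} from an estimate at finite $N$. Let $\lambda_1\ge\dots\ge\lambda_N$ and $\kappa_1\ge\dots\ge\kappa_N$. Write $\lambda_{ij}=\lambda_i-\lambda_j$, $\kappa_{ij}=\kappa_i-\kappa_j$, $n=N(N-1)/2$, and
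\[
 \mathcal Z:=e^{-\sum_i\lambda_i\kappa_i}\int_{U(N)}e^{\Tr(U\operatorname{diag}(\lambda)U^*\operatorname{diag}(\kappa))}\,dU .
\]

\begin{proposition}
\label{prop:product}
For all $N$, $\lambda$ and $\kappa$,
\[
 15^{-n}\le\mathcal Z\prod_{i<j}\Big(1+\frac{\lambda_{ij}\kappa_{ij}}N\Big)\le6^n .
\]
\end{proposition}

We use two known formulas. For distinct eigenvalues \cite{HC57,IZ80},
\begin{equation}
\label{eq:HCIZ}
 \mathcal Z=e^{-\sum_i\lambda_i\kappa_i}\det\big(e^{\lambda_i\kappa_j}\big)\prod_{i<j}\frac{j-i}{\lambda_{ij}\kappa_{ij}} .
\end{equation}
The second is due to Feigin, Fourier and Littelmann \cite{FFL11}. For $i<j$, a \emph{path from $i$ to $j$} is a sequence of pairs $(p,q)$ with $p<q$ that starts at $(i,i+1)$, ends at $(j-1,j)$, and raises one index by one at each step. Let $P_\lambda$ be the polytope of arrays $(y_{pq})_{p<q}\in[0,\infty)^n$ whose sum along every path from $i$ to $j$ is at most $\lambda_{ij}$, for all $i<j$. For integer $\lambda$, the lattice points of $P_\lambda$ index a weight basis of the irreducible representation with highest weight $\lambda$, and its character is
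\begin{equation}
\label{eq:FFL}
 s_\lambda(e^{\kappa_1},\dots,e^{\kappa_N})=e^{\sum_i\lambda_i\kappa_i}\sum_{y\in P_\lambda\cap\mathbb Z^n}e^{-\sum_{i<j}\kappa_{ij}y_{ij}} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
By continuity and the symmetry $(\lambda,\kappa)\mapsto(k\lambda,\kappa/k)$, we may assume that both sequences are strictly decreasing and that $\lambda$ is integer. Apply \eqref{eq:FFL} to $(k\lambda,\kappa/k)$, divide by $k^n$, and let $k\to\infty$. Weyl's character and dimension formulas, together with \eqref{eq:HCIZ}, give for $P=P_\lambda$
\[
 |P|=\prod_{i<j}\frac{\lambda_{ij}}{j-i},\qquad\mathcal Z=\frac1{|P|}\int_Pe^{-\sum_{i<j}\kappa_{ij}y_{ij}}\,dy .
\]
Put $l_{ij}:=\lambda_{ij}/(2N)$ and $u_{ij}:=l_{ij}\kappa_{ij}$. A path from $i$ to $j$ has fewer than $2N$ pairs, all with $i\le p<q\le j$. Hence $P$ contains the box $B:=\prod_{i<j}[0,l_{ij}]$. Moreover
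\[
 \frac{|P|}{|B|}=2^n\prod_{k=1}^{N-1}\frac{N^k}{k!}\le(2e^2)^n\le15^n .
\]
Restricting the integral to $B$ gives the lower bound:
\[
 \mathcal Z\ge15^{-n}\prod_{i<j}\frac{1-e^{-u_{ij}}}{u_{ij}}\ge15^{-n}\prod_{i<j}\frac1{1+2u_{ij}} .
\]

For the upper bound let $S:=\{(i,j):u_{ij}\le1\}$. Let $P_S$ be the projection of $P$ onto the coordinates in $S$, and $B_{S^c}$ the projection of $B$ onto the other coordinates. Setting a coordinate to zero preserves $P$, and $P$ is convex. Therefore $\frac12(P_S\times B_{S^c})\subset P$, so that $|P_S|\prod_{S^c}l_{ij}\le2^n|P|$. Integrating the coordinates outside $S$ over $[0,\infty)$, we find
\[
 \mathcal Z\le\frac{|P_S|}{|P|}\prod_{S^c}\frac1{\kappa_{ij}}\le2^n\prod_{i<j}\frac1{\max\{1,u_{ij}\}}\le6^n\prod_{i<j}\frac1{1+2u_{ij}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Let $s_i:=1-(i-\frac12)/N$, and apply Proposition~\ref{prop:product} with $\lambda_i=N\theta a(s_i)$ and $\kappa_i=b(s_i)$. Take logarithms and divide by $N^2$. The Riemann sums converge because $a$ and $b$ are bounded and monotone. Since $n/N^2\to\frac12$ and $\frac12\log15<\frac32$, the inequality follows. The last assertion follows on dividing by $\log\theta$ and using dominated convergence.
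\end{proof}

\begin{thebibliography}{CRLVP20}

\bibitem[ADPZ11]{ADPZ11} S.~Adams, N.~Dirr, M.~A. Peletier and J.~Zimmer. From a large-deviations principle to the Wasserstein gradient flow: a new micro-macro passage. \emph{Comm. Math. Phys.} 307, 2011.

\bibitem[AGS08]{AGS08} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.

\bibitem[BBMP14]{BBMP14} J.~Bun, J.-P. Bouchaud, S.~N. Majumdar and M.~Potters. Instanton approach to large $N$ Harish-Chandra--Itzykson--Zuber integrals. \emph{Phys. Rev. Lett.} 113, 2014. arXiv:1403.7763.

\bibitem[BVY21]{BVY21} H.~Brezis, J.~Van Schaftingen and P.-L. Yung. A surprising formula for Sobolev norms. \emph{Proc. Natl. Acad. Sci. USA} 118, 2021.

\bibitem[CGM09]{CGM09} B.~Collins, A.~Guionnet and E.~Maurel-Segala. Asymptotics of unitary and orthogonal matrix integrals. \emph{Adv. Math.} 222, 2009.

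\bibitem[Col03]{Col03} B.~Collins. Moments and cumulants of polynomial random variables on unitary groups, the Itzykson--Zuber integral, and free probability. \emph{Int. Math. Res. Not.}, 2003.

\bibitem[CRLVP20]{CRLVP20} L.~Chizat, P.~Roussillon, F.~L\'eger, F.-X. Vialard and G.~Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{Advances in Neural Information Processing Systems} 33, 2020.

\bibitem[CT21]{CT21} G.~Conforti and L.~Tamanini. A formula for the time derivative of the entropic cost and applications. \emph{J. Funct. Anal.} 280, 2021.

\bibitem[DLR13]{DLR13} M.~H. Duong, V.~Laschos and M.~Renger. Wasserstein gradient flows from large deviations of many-particle limits. \emph{ESAIM Control Optim. Calc. Var.} 19, 2013. arXiv:1203.0676.

\bibitem[EMR15]{EMR15} M.~Erbar, J.~Maas and M.~Renger. From large deviations to Wasserstein gradient flows in multiple dimensions. \emph{Electron. Commun. Probab.} 20, 2015.

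\bibitem[FFL11]{FFL11} E.~Feigin, G.~Fourier and P.~Littelmann. PBW filtration and bases for irreducible modules in type $A_n$. \emph{Transform. Groups} 16, 2011.

\bibitem[GS21]{GS21} P.~Graczyk and P.~Sawyer. Sharp estimates of radial Dunkl and heat kernels in the complex case $A_n$. \emph{C. R. Math. Acad. Sci. Paris} 359, 2021.

\bibitem[Gui04]{Gui04} A.~Guionnet. First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models. \emph{Comm. Math. Phys.} 244, 2004.

\bibitem[GZ02]{GZ02} A.~Guionnet and O.~Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.} 188, 2002. Addendum, \emph{J. Funct. Anal.} 216, 2004.

\bibitem[HC57]{HC57} Harish-Chandra. Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.} 79, 1957.

\bibitem[IZ80]{IZ80} C.~Itzykson and J.-B. Zuber. The planar approximation. II. \emph{J. Math. Phys.} 21, 1980.

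\bibitem[Mat94]{Mat94} A.~Matytsin. On the large-$N$ limit of the Itzykson--Zuber integral. \emph{Nuclear Phys. B} 411, 1994.

\bibitem[MM26]{MM26} A.~Maillard and J.-C. Mourrat. Efficient computation of the asymptotics of extensive-rank HCIZ integrals. arXiv:2609.07771, 2026.

\bibitem[MTV23]{MTV23} L.~Monsaingeon, L.~Tamanini and D.~Vorotnikov. The dynamical Schr\"odinger problem in abstract metric spaces. \emph{Adv. Math.} 426, 2023.

\end{thebibliography}

\end{document}
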